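\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\bC{\mathbb C}
\def\bR{\mathbb R}
\def\bZ{\mathbb Z}
\def\bT{\mathbb T}
\def\bD{\mathbb D}
\def\bcp{\mathbb C\mathbb P}
\def\mL{\mathcal L}
\def\mS{\mathcal S}
\def\mG{\mathcal G}
\def\mB{\mathcal B}
\def\mO{\mathcal O}
\def\bft{\mathbf t}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Generalized K\"ahler--Ricci Solitons]{Generalized K\"ahler--Ricci Solitons without Uniqueness or Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Guan's generalized K\"ahler--Ricci solitons are not unique in their K\"ahler class. In every large dimension, a smooth toric Fano manifold carries two cohomologous toric solitons whose vector fields are not conjugate. We also obtain non-toric solitons on toric manifolds, and K\"ahler classes containing uncountably many inequivalent solitons. Finally, we construct solitons on manifolds which violate the Matsushima criterion and are K--unstable for every choice of weights.
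\end{abstract}

\maketitle

\section{The generalized K\"ahler--Ricci soliton problem}

A K\"ahler metric $(g,\omega)$ on a compact connected complex manifold $(M,J)$ is a {\it generalized K\"ahler--Ricci soliton}, or here simply a {\it soliton}, if
\begin{equation}\label{soliton}
Scal+\Delta\theta=\overline{Scal}
\end{equation}
for a Killing potential $\theta$. Here $\Delta=d^*d$, $\overline{Scal}$ is the average of the scalar curvature, and the condition on $\theta$ is that the {\it soliton vector field} $X=\nabla\theta$ be real holomorphic. Equation~\eqref{soliton} says that the form $Ric-\frac12dd^c\theta$ is harmonic. In particular $g$ determines $X$. Two solitons are {\it equivalent} if a biholomorphism carries one to the other.

These metrics are due to Guan~\cite{guan1,guan2}, who called them generalized quasi-Einstein metrics. In the class $2\pi c_1(M)$ they are the usual K\"ahler--Ricci solitons. There, Tian and Zhu~\cite{TZ1,TZ2} proved that the metric and its vector field are unique up to automorphisms and that the centralizer of $X$ is reductive, and Wang and Zhu~\cite{WZ} proved existence on toric manifolds. In a class with vanishing Futaki invariant, solitons have constant scalar curvature (CSC), so they are again unique~\cite{BB}. In an arbitrary class they are self-similar solutions of the pseudo-Calabi flow~\cite{CZ}, whose long time existence was established recently~\cite{TiZh,moduli}.

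Examples on projective bundles are given in~\cite{guan1,guan2,PTV,MT}, and the flow on these bundles is studied in~\cite{Ta}. Legendre and T{\o}nnesen-Friedman~\cite{LT} solved~\eqref{soliton} on toric $4$--orbifolds for metrics with a Hamiltonian $2$--form, and proved uniqueness among such metrics. They pointed out that existence and uniqueness in general were open.

Our main theorem answers the uniqueness question in the negative, even for toric metrics and even for the vector field.

\begin{theorem}\label{theoTORIC}
For every sufficiently large $n$ there is a smooth toric Fano manifold $M_n$ of complex dimension $n$ with a K\"ahler class containing two toric generalized K\"ahler--Ricci solitons whose vector fields are not conjugate under $\Aut(M_n)$. In particular, these solitons are not equivalent.
\end{theorem}

Extremal metrics and K\"ahler--Ricci solitons are invariant under a maximal compact subgroup of $\Aut_0(M)$, see~\cite{Ca,TZ1}. This property fails too, and so does finiteness.

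\begin{theorem}\label{theoSYM}
Let $n$ be sufficiently large.
\begin{enumerate}
\item The toric Fano manifold $M_n\times\bcp^1$ has a K\"ahler class containing both a toric soliton and a soliton whose isometry group contains no torus of dimension $n+1$.
\item There is a projective manifold, which is an $M_n$--bundle over an elliptic curve, with a K\"ahler class containing uncountably many pairwise inequivalent solitons.
\end{enumerate}
\end{theorem}

We turn to existence. CSC metrics, extremal metrics, K\"ahler--Ricci solitons and Inoue's $\mu$--cscK metrics~\cite{In} are all weighted CSC metrics in the sense of Lahdili. Their existence therefore implies a reductivity statement and weighted K--semistability~\cite{La1,La2}. Maschler and T{\o}nnesen-Friedman~\cite{MT} found a class which contains a soliton but no extremal metric. The next result shows that no choice of weights yields a necessary condition for~\eqref{soliton}.

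\begin{theorem}\label{theoUNSTABLE}
Let $\Sigma=\bD/\Gamma$ be a compact curve of genus at least $2$ and let $N=(\bD\times\bcp^1)/\Gamma$, where $\Gamma$ acts by M\"obius transformations on both factors. The ruled surface $N$ has no soliton in any K\"ahler class. Nevertheless, for $n$ sufficiently large, $M_n\times N$ carries a soliton. The centralizer of its vector field in $\Aut_0(M_n\times N)$ is not reductive, and its K\"ahler class is not weighted K--semistable for any weights.
\end{theorem}

We do not estimate how large $n$ must be, and uniqueness on complex surfaces remains open. We also do not propose an existence criterion to replace K--stability.

\subsection{Technical Introduction}

All our examples are perturbations of a product of solitons on $Y\times Z$, with $Z$ very large. The linearization of~\eqref{soliton} on $Y$ is not self-adjoint, and comparing its kernel with its cokernel gives an endomorphism $\bft$ of the space of Killing potentials of $Y$. When $Z$ is large, the linearization on $Y\times Z$ is governed by the second order operators
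$$T=\Delta_Z-tX_Z,$$
where $t$ is an eigenvalue of $\bft$. For real $t$, the operator $T$ is the Laplacian with weight $e^{t\theta_Z}$, which is invertible modulo constants. For non-real $t$ it need not be: on a soliton of Calabi type it degenerates when $\int_Ze^{t\theta_Z}=0$. We construct a toric $Y$ for which $t$ is not real, and then a toric $Z$ for which $t$ is such a zero. This is a condition of real codimension two, so we vary two K\"ahler parameters of $Z$ and obtain new solitons from a winding number.

Adiabatic limits were used for CSC metrics by Hong~\cite{Ho} and Fine~\cite{Fi}, and the topological argument is of a standard type in multiparameter bifurcation~\cite{Al}. The factors come from the generalized Calabi construction of~\cite{ACGT1,ACGT2}, which Section~\ref{sectBG} recalls along with the linearized equation. Sections~\ref{sectY} and~\ref{sectZ} construct $Y$ and $Z$. Section~\ref{sectPROD} treats the product, and the three theorems are proved in Section~\ref{sectAPP}.

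\section{Background on solitons and toric bundles}\label{sectBG}

\subsection{The linearized equation}

Each soliton below comes with a Hamiltonian torus of isometries, with moment map $x=(x_1,\dots,x_r)$, such that $\theta=a\cdot x$ for some $a\in\bR^r$. It also comes with a compact group of holomorphic isometries which contains this torus and preserves $x$. {\it All functions are assumed invariant under this group.} In one example, $Z^\sharp$ in \S\ref{sectCURVE}, part of the group acts only on the quotient by the torus and lifts locally to holomorphic isometries. Its action on torus invariant functions still commutes with all our operators, which is all we use.

We write $\la\cdot,\cdot\ra$ for the $L^2$ product with respect to the volume form normalized to have mass one, extended complex bilinearly. Let $V$ be the space of smooth invariant functions modulo constants, identified with those of mean zero. Let $E\subset V$ be the span of the $x_i$, and let $f^\perp$ be the component of $f\in V$ orthogonal to $E$. We regard $X$ as a first order operator.

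For $\omega_\varphi=\omega+dd^c\varphi$, the Killing potential corresponding to $\xi\in E$ is $\xi_\varphi=\xi+g(\nabla\xi,\nabla\varphi)$. The zeros of
\begin{equation*}
\mS(\varphi,\xi)=Scal(\omega_\varphi)+\Delta_{\omega_\varphi}(\theta+\xi)_\varphi\ \in V,\qquad(\varphi,\xi)\in V\times E,
\end{equation*}
are solitons in $[\omega]$. The map $\mS$ is smooth from $C^{4,\alpha}\times E$ to $C^\alpha$ near the origin, and its zeros are smooth by elliptic regularity.

Put $\mathfrak r=Ric-\frac12dd^c\theta$, so that $Scal+\Delta\theta=2g(\mathfrak r,\omega)$. The variation of $\mathfrak r$ in the direction $\varphi$ is $\frac12dd^c(\Delta-X)\varphi$. Hence the derivative of $\mS$ at the origin is
\begin{equation}\label{linear}
(\varphi,\xi)\mapsto-\mL\varphi+\Delta\xi,\qquad\mL\varphi=\Delta(\Delta-X)\varphi+2g(\mathfrak r,dd^c\varphi).
\end{equation}
The function $\mL\varphi$ has mean zero, because $\overline{Scal}$ depends only on the class. The operator $\mL$ vanishes on $E$, because the flow of $\nabla x_i$ preserves $X$ and takes solitons to solitons. We call the soliton {\it non-degenerate} if $\mL\varphi=\Delta\xi$ implies $\varphi\in E$ and $\xi=0$. Since $\mL-\Delta^2$ has order three, this means that~\eqref{linear} is an isomorphism from $E^\perp\times E$ to $V$.

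\subsection{The generalized Calabi construction}

We recall the following from~\cite{ACGT1,ACGT2}, see also~\cite[Section 5]{AJL}. Let $(B_k,\omega_k)$ be finitely many compact K\"ahler manifolds, of dimension $d_k$ and constant scalar curvature $\sigma_k$, with $[\omega_k/2\pi]$ integral. Given $n_k\in\bZ^r$, take a principal $\bT^r$--bundle over $\prod B_k$ with curvature $\sum n_k\omega_k$, and form the associated bundle with fibre $(\bcp^1)^r$. Choose numbers $c_k$ such that $c_k+n_k\cdot x>0$ on $[-1,1]^r$.

A toric K\"ahler metric on the fibre with moment polytope $[-1,1]^r$ then gives a K\"ahler metric on the bundle, with horizontal part $\sum(c_k+n_k\cdot x)\omega_k$. Adding $dd^c\varphi$ on the fibre amounts to adding $dd^c\varphi$ on the bundle. Let $H_{ij}=g(\nabla x_i,\nabla x_j)$, the inverse Hessian of the symplectic potential of the fibre, and put
\begin{equation}\label{data}
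q=\sum_kd_k\log\Bigl(1+\frac{n_k\cdot x}{c_k}\Bigr),\qquad p=e^q,\qquad s=\sum_k\frac{\sigma_k}{c_k+n_k\cdot x}.
\end{equation}
The volume form pushes forward to a multiple of $p\,dx$. Summing over repeated indices, we have $\Delta f=-p^{-1}\partial_i(pH_{ij}\partial_jf)$ for functions of $x$, and $Scal=s-p^{-1}\partial_i\partial_j(pH_{ij})$. So~\eqref{soliton} reads
\begin{equation}\label{reduced}
s-p^{-1}\partial_i(\partial_j+a_j)(pH_{ij})=\mathrm{const}.
\end{equation}
A variation $\varphi$ of the K\"ahler potential is a variation $-\varphi$ of the symplectic potential, and so a variation $H\varphi''H$ of $H$. At a solution we therefore have
\begin{equation}\label{toricL}
\mL\varphi=p^{-1}\partial_i(\partial_j+a_j)\bigl(p\,(H\varphi''H)_{ij}\bigr).
\end{equation}
These formulas make sense on the fibre for arbitrary smooth {\it data} $(q,s)$, whether or not they come from a bundle.

We mostly take $B_k=\bcp^{d_k}$ with $\omega_k\in2\pi c_1(\mO(1))$ the Fubini--Study form, so that $\sigma_k=2d_k(d_k+1)$. The bundle and its metrics are then toric. The symmetry group is $\bT^r\times\prod SU(d_k+1)$, and the invariant functions are the smooth functions on $[-1,1]^r$. The first Chern class corresponds to $c_k=d_k+1$, so the bundle is Fano when $d_k+1>\sum_i|n_{k,i}|$ for all $k$.

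\section{A soliton with a non-real exponent}\label{sectY}

\begin{proposition}\label{propY}
There is a toric Fano manifold $Y$, a $(\bcp^1)^2$--bundle over $(\bcp^2)^7$, with a soliton given by the generalized Calabi construction and a linear map $\mG:V\to V$, such that the following hold.
\begin{enumerate}
\item $\mG$ is the identity on $E^\perp$, and $\la\mL f,\mG e\ra=0$ for all $f\in V$ and $e\in E$.
\item For some $c>0$ and all $f\in V$,
\begin{gather*}
\la\mL f,\mG f\ra\geq c\|\Delta f^\perp\|^2,\qquad\la f,\mG f\ra\geq c\|f\|^2,\\
\la(2\Delta-X)f,\mG f\ra\geq c\|\nabla f\|^2.
\end{gather*}
\item The endomorphism $\bft$ of the plane $E$ defined by
\begin{equation}\label{deft}
\la(2\Delta-X)\bft e',\mG e\ra=\la\Delta e',\mG e\ra\qquad(e,e'\in E)
\end{equation}
has an eigenvalue $t$ with $\im t<0$, $0<\re t<1$ and $\pi\re t\geq2|\im t|$.
\end{enumerate}
This soliton is non-degenerate and $X\neq0$.
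\end{proposition}

\begin{proof}
{\it Solutions for small data.} Take $r=2$. Let $(q,s)$ range over the Banach space of pairs of real functions on the square which extend to bounded holomorphic functions on the polydisc of radius $2$. For zero data, the product of two unit spheres solves~\eqref{reduced}, with $a=0$ and $H=H^0=\mathrm{diag}(1-x_1^2,1-x_2^2)$. There $\mL=\Delta(\Delta-2)$. The eigenfunctions of $\Delta$ are the products $P_j(x_1)P_k(x_2)$ of Legendre polynomials, with eigenvalues $j(j+1)+k(k+1)$. So this solution is non-degenerate, and $\la\mL f,f\ra\geq\frac12\|\Delta f\|^2$ on $E^\perp$.

When expanded, the left side of~\eqref{reduced} is a polynomial in $a$, in the data and their derivatives evaluated at $x$, and in the quantities $Scal$, $\Delta x_i$, $H_{ij}$ of the fibre. It thus depends smoothly on $a$, the data and the K\"ahler potential of the fibre, in H\"older spaces of any fixed high order. The implicit function theorem gives a locally unique solution depending smoothly on small data. By continuity, $\la\mL f,f\ra\geq\frac14\|\Delta f\|^2$ on $E^\perp$ for these solutions.

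{\it The map $\mG$.} For $e\in E$, integration by parts in~\eqref{toricL} gives
$$\la\mL f,e\ra=-\la(Hf''H)(a,de),1\ra=O(|a|\,\|\Delta f\|\,\|e\|).$$
By the Lax--Milgram lemma there is a unique $v\in E^\perp$ with $\la\mL f,e+v\ra=0$ for all $f\in E^\perp$, and hence for all $f\in V$. It is smooth by ellipticity and $\|\Delta v\|=O(|a|\,\|e\|)$. Put $\mG e=e+v$. Then (1) holds, and $\la\mL f,\mG f\ra=\la\mL f^\perp,f^\perp\ra$. Since $X$ and $\mG-\mathrm{Id}$ are $O(|a|)$, (2) holds for small data.

Let $\bar x_k=\la x_k,1\ra$ and $K_{ijk}=\la H_{ij},x_k-\bar x_k\ra$. In the basis $e_j=x_j-\bar x_j$ of $E$, consider the matrices
\begin{equation}\label{matrices}
\begin{split}
\hat\Delta_{jk}&=\la\Delta e_j,\mG e_k\ra=\la H_{jk},1\ra+O(|a|),\\
\hat X_{jk}&=\la Xe_j,\mG e_k\ra=a_iK_{ijk}+O(|a|^2).
\end{split}
\end{equation}
The eigenvalues of $\bft$ are $1/(2-\sigma)$, where $\sigma$ is an eigenvalue of $\hat\Delta^{-1}\hat X$. They tend to $\frac12$ as the data tend to zero. For (3) it thus suffices to find arbitrarily small data of the form~\eqref{data} for which $\sigma$ is not real.

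{\it First variation.} If the data are even under $x\mapsto-x$, then $a$ and $K$ vanish by local uniqueness. Hence $(a,K)$ equals its differential at zero applied to the odd part of the data, up to an error bounded by a multiple of $\|\text{odd part}\|\cdot\|\text{data}\|$.

We compute this differential in the direction $(q,0)$, with $q$ odd. Linearizing~\eqref{reduced} and the definition of $K$ gives
\begin{gather*}
\mL\dot\varphi=\mB q+2\dot a\cdot x,\qquad\mB=\sum_i\bigl(4x_i\partial_i-(1-x_i^2)\partial_i^2\bigr),\\
\dot K_{ijk}=\la(H^0\dot\varphi''H^0)_{ij},x_k\ra+\delta_{ij}\la\tfrac13-x_i^2,\,q\,x_k\ra,
\end{gather*}
where the brackets are now averages over the square. For $q=x_i$ we have $\mB q=4x_i$, so $\dot a\cdot x=-2x_i$. For the following two cubics $\dot a=0$, since $\mB q$ is an eigenfunction of $\mL$ with eigenvalue $48$ and $120$ respectively:
$$\renewcommand{\arraystretch}{1.4}
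\begin{array}{c|c|c|c|c|c}
q&\mB q&\dot\varphi&\dot K_{111}&\dot K_{122}&\dot K_{221}\\ \hline
x_1(3x_2^2-2)&14x_1(3x_2^2-1)&\frac7{24}x_1(3x_2^2-1)&\frac4{45}&\frac7{45}&\frac{10}{45}\\
x_1^3-\frac65x_1&18(x_1^3-\frac35x_1)&\frac3{20}(x_1^3-\frac35x_1)&\frac{52}{525}&0&0
\end{array}$$
Here $\dot K_{212}=\dot K_{122}$, and the other components vanish by parity in $x_2$. If $Q(x_1,x_2)$ is the sum of these two cubics and $u=x_1-x_2$, then
$$q_*:=Q(x_1,x_2)-Q(x_2,x_1)=u^3-\tfrac{16}5u.$$
For $q_*$ we get $\dot a=0$ and
$$K_*:=(\dot K_{1jk}+\dot K_{2jk})_{j,k}=\frac1{45}\begin{pmatrix}51/35&-3\\3&-51/35\end{pmatrix}.$$
This matrix has trace zero and positive determinant, so its eigenvalues are not real.

{\it Choice of the bundle.} Let $\epsilon,\delta>0$ and $(r_1,\dots,r_5)=(4,1,1,-3,-3)$. Note that $\sum r_k=\sum r_k|r_k|=0$ and $\sum r_k^3=12$. Take seven copies of $\bcp^2$, with
\begin{gather*}
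n_k=\mathrm{sign}(r_k)(1,-1),\quad c_k^{-1}=\epsilon|r_k|\qquad(k\leq5),\\
n_6=(-1,1),\quad c_6^{-1}=\tfrac{64}5\epsilon^3,\qquad n_7=(1,1),\quad c_7^{-1}=4\delta\epsilon^3.
\end{gather*}
The resulting manifold $Y$ is Fano. The data~\eqref{data} are $O(\epsilon)$, and their odd part is
$$\bigl(8\epsilon^3(q_*+\delta(x_1+x_2)),\,0\bigr)+O(\epsilon^4).$$
It follows that $a=-16\delta\epsilon^3(1,1)+O(\epsilon^4)$. For $\epsilon\leq\delta$, \eqref{matrices} gives
$$\hat\Delta=\tfrac23\mathrm{Id}+O(\epsilon),\qquad\hat X=-128\,\delta\epsilon^6\bigl(K_*+O(\delta)+O(\epsilon/\delta)\bigr).$$
Choosing $\delta$ small and then $\epsilon$ small, we obtain (3).

Finally, suppose that $\mL\varphi=\Delta\xi$. Pairing with $\mG e$ gives $\bft\xi=0$, so $\xi=0$, and then $\varphi\in E$ by (2). Also $X\neq0$, since otherwise $\bft=\frac12$.
\end{proof}

From now on $Y$, its soliton and the {\it exponent} $t$ are fixed.

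\section{Resonant families}\label{sectZ}

For any soliton, $T=\Delta-tX$ is an elliptic operator on $V\otimes\bC$ with discrete spectrum. We use freely the perturbation theory of its eigenvalues~\cite{Ka}.

\begin{definition}
A {\it resonant family} is a smooth family of non-degenerate solitons $(g_\rho,J_\rho,\theta_\rho)$ on a manifold $Z$, with fixed symmetries and moment map, parametrized by a closed disc $D\subset\bC$ centred at $0$, such that $\rho$ is an algebraically simple eigenvalue of $T_\rho$.
\end{definition}

Suppose that in a two-parameter family of non-degenerate solitons, an algebraically simple eigenvalue of $T$ vanishes at some point and has invertible differential there. Using this eigenvalue as parameter gives a resonant family. This condition is stable under small perturbations of the family of operators.

We denote by $\psi_\rho$ an eigenfunction, depending smoothly on $\rho$, and write the spectral projection as $f\mapsto\ell_\rho(f)\psi_\rho$. We always take $D$ so small that $T_\rho$ is invertible on $\ker\ell_\rho$.

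\subsection{Calabi case}

Let $r=1$ and write $H=\Theta(x)$. Thus $\Theta$ is positive on $(-1,1)$, with $\Theta(\pm1)=0$ and $\Theta'(\pm1)=\mp2$. With $F=p\Theta$, equation~\eqref{reduced} is the ODE studied in~\cite{guan2,MT},
\begin{equation}\label{ode}
F''+aF'=(s-c)p,
\end{equation}
where $a$ and $c$ are unknown constants.

\begin{lemma}\label{lemODE}
Every solution of this problem is non-degenerate, and varies smoothly under small changes of the data.
\end{lemma}

\begin{proof}
For given $(a,c)$, the function $F$ is determined by the two conditions at $-1$. The conditions at $1$ are then two equations for $(a,c)$. An element of the kernel of their linearization gives $\dot F''+a\dot F'+\dot aF'=-\dot cp$, where $\dot F$ has double zeros at $\pm1$. Integration gives $\dot c=0$, and so $(e^{ax}\dot F)'=-\dot ae^{ax}F$. A second integration gives $\dot a=0$ and $\dot F=0$. The implicit function theorem now gives the second claim. The first follows from~\eqref{toricL} on taking $\dot F=p\Theta^2\varphi''$.
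\end{proof}

\begin{proposition}\label{propZ}
For all sufficiently large $d$ and $d'$, the toric Fano manifold $Z_0=P(\mO\oplus\mO(2,-1))\to\bcp^d\times\bcp^{d'}$ carries a resonant family with $r=1$ and $a\neq0$. All eigenvalues of $T_\rho$ other than $\rho$ have positive real part. As a function, $T_0\psi_0$ is a non-zero constant, and $\la X\psi_0,1\ra\neq0$.
\end{proposition}

\begin{proof}
We first treat the model data $q=bx$, $s=2\gamma x$. Since $t\notin\bR$, the equation $w=b+ta$ defines real numbers $a,b$ as functions of $w\in\bC$. We take $w$ near $i\pi$. At $w=i\pi$, Proposition~\ref{propY}(3) gives
$$a=\pi/\im t<0,\qquad b=-a\re t\geq2,\qquad a+b<0.$$
By Rolle's theorem, a non-zero combination of $1$, $x$, $e^{-bx}$, $e^{-(a+b)x}$ has at most three real zeros, counted with multiplicity. So exactly one such combination $\Theta$ satisfies the four boundary conditions, and it is positive on $(-1,1)$. The function $(\partial+b)(\partial+a+b)\Theta$ is affine. Writing it as $2\gamma x-c$ defines $\gamma$, and $\Theta$ solves~\eqref{ode} for the model data.

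We claim that $\gamma>-b^2$. Integrating the last equation against $e^{\beta x}$, for $\beta=b$ and $\beta=a+b$, gives $c=2\beta\coth\beta+2\gamma L(\beta)$, where $L(\beta)=\coth\beta-1/\beta$. Hence
$$\gamma=\frac{(a+b)\coth(a+b)-b\coth b}{L(b)-L(a+b)}>-\frac{b\coth b}{L(b)}.$$
The right side is at least $-b^2$ when $b\geq2$, which proves the claim for $w$ near $i\pi$.

In the model, $Tf=-(\Theta f')'-w\Theta f'$. The map $f\mapsto U=e^{wx/2}\Theta f'$ identifies $V\otimes\bC$ with the smooth functions vanishing at $\pm1$, and it transforms $T$ into
$$U\mapsto\Theta\bigl(-U''+\tfrac14w^2U\bigr).$$
At $w=i\pi$ this operator is symmetric in $L^2(dx/\Theta)$. By Wirtinger's inequality it is non-negative, with kernel spanned by $U_*=\cos(\pi x/2)$. So $0$ is an algebraically simple eigenvalue and all others are positive. For nearby $w$, the perturbed eigenvalue $\zeta(w)$ and eigenfunction $U_w$ satisfy
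$$\zeta(w)\int_{-1}^1\frac{U_*U_w}\Theta\,dx=\frac{w^2+\pi^2}4\int_{-1}^1U_*U_w\,dx.$$
Hence $d\zeta$ is a non-zero multiple of $dw$ at $i\pi$.

Now put $r_1=b+\sqrt{(\gamma+b^2)/2}$ and $r_2=2r_1-b$. These are positive, with $2r_1-r_2=b$ and $r_2^2-2r_1^2=\gamma$. Take the base $\bcp^d\times\bcp^{d'}$ with $(n_1,n_2)=(2,-1)$, $c_1=d/r_1$ and $c_2=d'/r_2$. Only $s-s(0)$ matters in~\eqref{ode}. By~\eqref{data}, the pair $(q,s-s(0))$ extends smoothly in $(w,1/d,1/d')$ to $1/d=1/d'=0$, where it equals $(bx,2\gamma x)$.

By Lemma~\ref{lemODE} and the stability noted above, we get a resonant family for large $d,d'$. Each $(Z_0,J_\rho)$ is equivariantly biholomorphic to the stated bundle. The eigenvalues of $T$ with real part at most $1$ stay in a fixed compact set, by the usual bound on the numerical range. So the remaining eigenvalues keep a positive real part.

Finally, $T_0\psi_0$ is a constant, and its mean is $-t\la X\psi_0,1\ra$. If it were zero, then $(e^{tax}F\psi_0')'=0$ and $\psi_0$ would be constant.
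\end{proof}

\subsection{Adding a curve}\label{sectCURVE}

This subsection is needed only for Theorems~\ref{theoSYM} and~\ref{theoUNSTABLE}. For a soliton with $r=1$ and $\nu>0$, let
$$P_\nu=\mL+\nu(2\Delta-X),$$
acting on all of $C^\infty([-1,1])$, constants included. The proof of the next lemma uses the classical positivity of compound systems, as in~\cite{Sch}.

\begin{lemma}\label{lemMINORS}
For all $\nu,c>0$, the operator $P_\nu+c$ is injective.
\end{lemma}

\begin{proof}
Put $v=e^{ax/2}p$, $R=v\Theta^2$, $Q=2\nu v\Theta$ and $S=cv$. Multiplied by $v$, the equation $(P_\nu+c)f=0$ becomes
$$(Rf'')''-\tfrac{a^2}4Rf''-(Qf')'+Sf=0.$$
For $u=(f,\,f',\,Rf'',\,(Rf'')'-Qf')$ this is the system
$$u_1'=u_2,\qquad u_2'=u_3/R,\qquad u_3'=Qu_2+u_4,\qquad u_4'=\tfrac{a^2}4u_3-Su_1.$$
Call a solution {\it regular} at an endpoint if it is continuous there with $u_3=u_4=0$. A smooth $f$ gives a solution regular at both endpoints.

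Let $y=x+1$. As $y\to0$, $R$ is comparable to $y^2$, $Q\sim Q_1y$ and $S\to S_0$, with $Q_1,S_0>0$. For bounded $u_1,u_2$, the last two equations with zero initial values give $u_4=O(y)$ and $u_3=O(y^2)$. Picard iteration therefore gives a unique regular solution for each initial value of $(u_1,u_2)$. Those starting at $(1,0)$ and $(0,1)$ have leading terms
$$\bigl(1,\ O(y),\ -\tfrac12S_0y^2,\ -S_0y\bigr),\qquad\bigl(y,\ 1,\ \tfrac12Q_1y^2,\ -\tfrac12S_0y^2\bigr).$$
Their $2\times2$ minors $m_{12},m_{13},m_{14},m_{23},m_{24},m_{34}$ have leading terms
$$1,\quad\tfrac12Q_1y^2,\quad\tfrac12S_0y^2,\quad\tfrac12S_0y^2,\quad S_0y,\quad\tfrac12S_0Q_1y^3.$$
They satisfy
\begin{align*}
m_{12}'&=m_{13}/R,&m_{13}'&=Qm_{12}+m_{14}+m_{23},\\
m_{14}'&=\tfrac{a^2}4m_{13}+m_{24},&m_{23}'&=m_{24},\\
m_{24}'&=Sm_{12}+\tfrac{a^2}4m_{23}+m_{34}/R,&m_{34}'&=Sm_{13}+Qm_{24}.
\end{align*}
All coefficients are non-negative, so all six minors are positive on $(-1,1)$.

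The substitution $x\mapsto-x$, $u\mapsto(u_1,-u_2,u_3,-u_4)$ preserves the form of the system. So the solutions regular at $1$ have a basis whose minors have signs $(-1)^{i+j}$. In the Laplace expansion of the determinant of our four solutions, all six terms then have the same sign. Hence no non-zero solution is regular at both endpoints.
\end{proof}

\begin{lemma}\label{lemCOKER}
Consider the soliton of Proposition~\ref{propZ} with $\rho=-\nu$. For small $\nu>0$, the kernel of $P_\nu$ consists of the constants, and $\ker P_\nu^*$ is spanned by a function $h$ with $\la h,1\ra\neq0$ and $\la X\psi_{-\nu},h\ra\neq0$.
\end{lemma}

\begin{proof}
The operator $P_\nu$ has index zero and kills constants. Take $\nu\to0$ along any sequence and real functions $h_\nu\in\ker P_\nu^*$ of norm one. A subsequence converges smoothly to some $h_0\neq0$ in $\ker\mL^*$, at $\rho=0$. This kernel has dimension two by Lemma~\ref{lemODE}, and it contains $1$ and $e^\theta$ by~\eqref{toricL}. So $h_0=\alpha+\beta e^\theta$.

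Since $P_\nu\theta=\nu(2\Delta-X)\theta$, we get
$$0=\la(2\Delta-X)\theta,h_0\ra=-\alpha\la|X|^2,1\ra+\beta\la|X|^2,e^\theta\ra.$$
Thus $\alpha\beta>0$ and $\la h_0,1\ra\neq0$. Let $k\neq0$ be the constant $T_0\psi_0$. Pairing $T_0\psi_0=k$ with $1$ and with $e^\theta$ gives
$$\la X\psi_0,h_0\ra=k\Bigl(\frac{\beta\la1,e^\theta\ra}{1-t}-\frac\alpha t\Bigr).$$
This is not zero because $t\notin\bR$. So for small $\nu$, both pairings in the statement are non-zero for every non-zero real element of $\ker P_\nu^*$. The first of them then forces this kernel to be a line.
\end{proof}

Fix such a small $\nu$, with $-\nu$ in the interior of $D$. We consider three families of solitons, with $\rho$ near $-\nu$.

\begin{itemize}
\item[(a)] The product $Z_0\times\bcp^1$, with the rotation group of a tetrahedron acting on the round sphere. Its first non-constant invariant harmonic $\chi$ has degree $3$ and is unique up to scale. We scale the sphere so that $\Delta\chi=\nu\chi$.
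\item[(b)] The product $Z_0\times\bcp^1$, with a circle acting on the sphere. Its moment map $\chi$, of mean zero, is included in $E$. We scale the sphere so that $\Delta\chi=\nu\chi$.
\item[(c)] The manifold $Z^\sharp$ obtained by adding to the base of $Z_0$ the flat elliptic curve $\Sigma_1=\bC/\bZ[i]$, of area $2\pi$, with $n_3=1$ and $c_3=2\pi m^2/\nu$ for a large integer $m$. Lemma~\ref{lemODE} provides the solitons. Let $z$ be the coordinate on $\bC$ and $\vartheta=2\pi m\re z$. The invariant functions are those of $(x,\vartheta)$ which are even and $2\pi$--periodic in $\vartheta$. This is allowed, since translations and $z\mapsto-z$ lift locally to holomorphic isometries preserving $x$. We put $\chi=\cos\vartheta$.
\end{itemize}

\begin{proposition}\label{propCURVE}
After a change of parameter, each of {\rm(a), (b), (c)} is a resonant family. Its eigenfunction is the product of $\chi$ and a function of $x$, and $\ell_\rho$ vanishes on the other harmonic modes of the curve.
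\end{proposition}

\begin{proof}
Consider the product of $Z_0$ with a curve of constant curvature $k\geq0$. On the mode where the Laplacian of the curve equals $\nu'>0$, formula~\eqref{linear} shows that $\mL$ and $T$ act on $C^\infty([-1,1])$ as
$$P_{\nu'}+\nu'(\nu'-2k)\qquad\text{and}\qquad T_\rho+\nu'.$$
Non-degeneracy follows from Lemma~\ref{lemODE} for the constant mode and from Lemma~\ref{lemMINORS} when $\nu'>2k$. The only remaining mode is $\chi$ in case (b). There we need that $P_\nu f$ can be constant only if $f$ is constant, and this is Lemma~\ref{lemCOKER}.

The eigenvalues of $T_\rho+\nu'$ are $\nu'$, $\rho+\nu'$ and numbers of positive real part. The smallest $\nu'$ is $\nu$, and it is simple. So at $\rho=-\nu$ exactly one eigenvalue of $T$ on the product vanishes, namely $\rho+\nu$. This proves the claim for (a) and (b).

In case (c), let $m\to\infty$. In the coordinate $2\pi mz$ and a local trivialization, the metrics converge smoothly, with their dependence on $\rho$, to the product of $Z_0$ and a flat plane on which $\Delta\cos j\vartheta=\nu j^2\cos j\vartheta$. Regard $\Delta$, $X$ and $\mL$ as operators on invariant functions on $S^2\times S^1$. Their coefficients do not depend on $\vartheta$ and converge to those of the product. The argument above applies to the limit, with $k=0$. Both non-degeneracy and resonance persist for large $m$.
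\end{proof}

\section{Solitons on the product}\label{sectPROD}

Let $Z$ be any resonant family. For $\lambda>0$, the metric $g_Y\oplus\lambda^{-1}g_\rho$ on $Y\times Z$ is a soliton with potential $\theta_Y+\theta_\rho$. Operators and norms on $Z$ refer to the unscaled metric $g_\rho$. We have
$$E=E_Y\oplus E_Z,\qquad V=V_Y\oplus V_Z\oplus W,$$
where $W$ consists of the functions with mean zero along each factor. Let $\Pi$ be the orthogonal projection onto $W$. By~\eqref{linear},
\begin{equation}\label{productL}
\mL=\mL_Y+\lambda\bigl((2\Delta_Y-X_Y)\Delta_Z-\Delta_YX_Z\bigr)+\lambda^2\mL_Z.
\end{equation}
This operator preserves $V_Y$ and $V_Z$, but not $W$.

Identify $E_Y$ with $\bC$ in such a way that $\bft$ is multiplication by $t$. Then $V_Z\otimes\bC=E_Y\otimes V_Z$ is a subspace of $W$, and $\psi_\rho$ is a real function on $Y\times Z$. Extend $\ell_\rho$ to $V$ by orthogonal projection onto this subspace. For $\kappa\in\bC$, put
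$$j_\rho(\kappa)=\Pi(2\Delta_Y-X_Y)(\kappa\psi_\rho).$$

\begin{lemma}\label{lemADIAB}
For all small $\lambda$, all $\rho\in D$ and all $z\in\bC$, the system
\begin{equation}\label{bordered}
\Pi\mL f=\lambda j_\rho(\kappa),\qquad\ell_\rho(f)=z
\end{equation}
has a unique solution $(f,\kappa)\in W\times\bC$. For $z=1$, this solution converges to $(\psi_\rho,\rho)$ in $L^2\times\bC$ as $\lambda\to0$, uniformly on $D$.
\end{lemma}

\begin{proof}
Let $\mG$ and $f\mapsto f^\perp$ act in the $Y$ variable. For $f\in W$, Proposition~\ref{propY}(2) and integration by parts give, with constants independent of $\rho$ and $\lambda$,
\begin{align*}
\la\mL_Yf,\mG f\ra&\geq c\|\Delta_Yf^\perp\|^2,\\
\la(2\Delta_Y-X_Y)\Delta_Zf,\mG f\ra&\geq c\|\nabla_Y\nabla_Zf\|^2,\\
|\la\Delta_YX_Zf,\mG f\ra|&\leq C\|\nabla_Y\nabla_Zf\|\,\|\nabla_Yf\|,\\
\la\mL_Zf,\mG f\ra&\geq c\|\Delta_Zf\|^2-C\|\Delta_Zf\|\,\|\nabla_Zf\|\geq-C'\|\nabla_Zf\|^2.
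\end{align*}
Also $\|\nabla_Yf\|\leq C(\|\Delta_Yf^\perp\|+\|f\|)$, since $E_Y$ has finite dimension, and $\|\nabla_Zf\|\leq C\|\nabla_Y\nabla_Zf\|$ by the Poincar\'e inequality on $Y$. As $\mG f\in W$, we get for small $\lambda$
\begin{equation}\label{garding}
\lambda^{-1}\|\Delta_Yf^\perp\|^2+\|\nabla_Yf\|^2+\|\nabla_Zf\|^2\leq C\bigl(\lambda^{-1}|\la\Pi\mL f,\mG f\ra|+\|f\|^2\bigr).
\end{equation}

Let $\lambda_i\to0$ and $\rho_i\to\rho$, and let $(f_i,\kappa_i)$ solve the first equation of~\eqref{bordered} with $\|f_i\|+|\kappa_i|=1$. By~\eqref{garding}, $f_i$ is bounded in $H^1$ and $f_i^\perp\to0$. So a subsequence converges in $L^2\times\bC$ to some $(f,\kappa)\neq0$, where $f$ is an $E_Y$--valued $H^1$ function on $Z$ of mean zero.

Divide the equation by $\lambda_i$ and pair it with $(\mG e)\eta$, where $e\in E_Y$ and $\eta\in V_Z$. The term $\mL_Y$ contributes nothing, and the contribution of $\mL_Z$ tends to zero. By~\eqref{deft}, the limit is
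$$\bigl\la(2\Delta_Y-X_Y)(T_\rho f-\kappa\psi_\rho),\,(\mG e)\eta\bigr\ra=0,$$
in the weak sense. The pairing $\la(2\Delta_Y-X_Y)e',\mG e\ra$ on $E_Y$ is non-degenerate, so $T_\rho f=\kappa\psi_\rho$ modulo constants. Hence $f$ is smooth and $(f,\kappa)=z(\psi_\rho,\rho)$, where $z=\lim\ell_{\rho_i}(f_i)$ is not zero.

It follows that for small $\lambda$, \eqref{bordered} has no non-zero solution with $z=0$. The system has index zero, since $\Pi\mL$ is a compact perturbation of $\Delta^2$ on $W$. So it is uniquely solvable. Applying the compactness statement to rescalings of the solutions with $z=1$ gives the uniform convergence.
\end{proof}

\begin{proposition}\label{propBIF}
Fix a small $\lambda>0$. For $\rho\in D$ and real $z$ near $0$, the system
\begin{equation}\label{nonlinear}
\mS(\varphi,\xi)+\lambda j_\rho(\kappa)=0,\qquad\ell_\rho(\varphi)=z
\end{equation}
has a unique small solution $(\varphi,\xi,\kappa)\in E^\perp\times E\times\bC$, which is smooth in $(\rho,z)$. For every small $z\neq0$ there is $\rho_z\in D$ for which $\kappa=0$. Then $\omega_\varphi$ is a soliton in the K\"ahler class of the product soliton with parameter $\rho_z$.
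\end{proposition}

\begin{proof}
At $z=0$ the zero triple is a solution, and the linearization there has index zero. Let $(\varphi,\xi,\kappa)$ be in its kernel. Then $(\Pi\varphi,\kappa)$ solves~\eqref{bordered} with $z=0$, so it vanishes. The remaining equation splits into the linearized equations of $Y$ and $Z$, so $\varphi=\xi=0$ by non-degeneracy. The implicit function theorem applies, uniformly on the compact set $D$.

Write a dot for $\partial/\partial z$ at $z=0$. Then
\begin{equation}\label{dot}
\mL\dot\varphi=\Delta\dot\xi+\lambda j_\rho(\dot\kappa),
\end{equation}
and $(\Pi\dot\varphi,\dot\kappa)$ solves~\eqref{bordered} with $z=1$. By Lemma~\ref{lemADIAB}, $|\dot\kappa-\rho|<|\rho|$ on $\partial D$. Since $\kappa/z=\dot\kappa+O(z)$, the map $\rho\mapsto\kappa/z$ has winding number one on $\partial D$ for small $z$. It therefore has a zero in $D$.
\end{proof}

\section{Applications to uniqueness and existence}\label{sectAPP}

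We set $M_n=Y\times Z_0$. It is a toric Fano manifold, and its dimension $n=17+d+d'$ takes every sufficiently large value. Let $\bT$ be its $n$--dimensional torus. In each argument below, $D$ is chosen first, then $\lambda$, and then $z$.

\subsection{Two toric solitons}

\begin{proof}[Proof of Theorem~\ref{theoTORIC}]
Apply Proposition~\ref{propBIF} with $Z=Z_0$. Both the product soliton and the new one are toric. Their Killing fields $JX$ lie in $\mathfrak t=\mathrm{Lie}\,\bT=\mathfrak t_Y\oplus\mathfrak t_Z$, and they differ by $J\nabla\xi$.

We first show that the component $\xi_Y$ is not zero. Pair~\eqref{dot} with $\mG e$, for $e\in E_Y$, viewed as a function on $Y\times Z$. By~\eqref{productL} and Proposition~\ref{propY}(1),
$$\lambda^{-1}\la\Delta_Y\dot\xi_Y,\mG e\ra=-\la\Delta_YX_Z\Pi\dot\varphi,\mG e\ra.$$
As $\lambda\to0$, the right side tends uniformly to $-\la\Delta_Ye_\rho,\mG e\ra$, where $e_\rho\in\bC=E_Y$ is the mean of $X_Z\psi_\rho$ over $Z$. By Proposition~\ref{propZ}, $e_\rho\neq0$ on a small enough $D$. The pairing $\la\Delta_Ye',\mG e\ra$ is non-degenerate since $t\neq0$. So $\dot\xi_Y\neq0$ on $D$ for small $\lambda$. Thus $\xi_Y=z\dot\xi_Y+O(z^2)$ is non-zero for small $z\neq0$, and tends to zero with $z$.

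The group $\Aut(M_n)$ is linear algebraic with maximal torus $\bT^\bC$. Two conjugate elements of $\mathfrak t$ are conjugate under the normalizer of $\bT^\bC$, which acts on $\mathfrak t$ through the finite automorphism group of the fan~\cite{Cox}. This finite group preserves $\mathfrak t_Y$ and $\mathfrak t_Z$. Indeed, the moment polytope is combinatorially a product of simplices. The normals belonging to the factors of dimension $2$ span $\mathfrak t_Y$, and those belonging to the factors of dimensions $d,d'>2$ span $\mathfrak t_Z$.

If the two vector fields were conjugate, $JX_Y+J\nabla\xi_Y$ would therefore lie in the orbit of $JX_Y$ under the finite group. This finite orbit does not depend on $z$, so that is impossible for small $z\neq0$.
\end{proof}

\subsection{Broken symmetry}

\begin{proof}[Proof of Theorem~\ref{theoSYM}(1)]
Apply Proposition~\ref{propBIF} to family (a). We get a soliton $\omega_\varphi$ on $M_n\times\bcp^1$, in the class of a toric product soliton, with $\ell_\rho(\varphi)\neq0$. It is invariant under $\bT$ and under the tetrahedral group $A_4\subset SO(3)$.

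Suppose that its isometry group has rank $n+1$. The identity component of the centralizer of $\bT$ in that group is a compact subgroup of $\bT^\bC\times PSL_2(\bC)$ of rank $n+1$. So it equals $\bT\times G$, where $G\subset PSL_2(\bC)$ is compact, has positive dimension and is normalized by $A_4$.

The compact group $GA_4$ fixes a point of hyperbolic $3$--space, and $A_4$ fixes only one point. Hence $G\subset SO(3)$. Since $A_4$ acts irreducibly on $\mathfrak{so}(3)$, we get $G=SO(3)$. Then $\varphi$ is constant along $\bcp^1$, and $\ell_\rho(\varphi)=0$ by Proposition~\ref{propCURVE}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoSYM}(2)]
Apply Proposition~\ref{propBIF} to family (c). The projective manifold $M=Y\times Z^\sharp$ is an $M_n$--bundle over $\Sigma_1$, and $\bT$ acts on its fibres. The translations of $\Sigma_1$ lift locally to holomorphic isometries of the product soliton $\omega$. These lifts commute with $\bT^\bC$ and are unique up to $\bT$. So translations act on $\bT$--invariant metrics, and they take $\omega_\varphi$ to the solitons
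$$\omega_\sigma=\omega+dd^c\varphi(\,\cdot\,,\vartheta+\sigma),\qquad\sigma\in\bR/2\pi\bZ.$$
These are distinct, because $\ell_\rho(\varphi)\neq0$ forces the first Fourier coefficient of $\varphi$ to be non-zero.

We claim that $\Aut_0(M)$ acts trivially on $\Sigma_1$. Write $Z^\sharp=P(\mO\oplus\mathcal N)$. By Blanchard's lemma, an element of $\Aut_0(M)$ descends to $Z^\sharp$, and then to an automorphism $h$ of $\bcp^d\times\bcp^{d'}\times\Sigma_1$. It satisfies $h^*\mathcal N\cong\mathcal N^{\pm1}$, and the sign is $+$ since $h$ is isotopic to the identity. As $\mathcal N$ has degree $\pm1$ on $\Sigma_1$, the translation induced by $h$ is trivial.

An element of $\Aut_0(M)$ commuting with $\bT$ is thus given by a holomorphic map $\Sigma_1\to\bT^\bC$, which is constant. So $\bT$ is a maximal torus in the isometry group of each $\omega_\sigma$. Moreover $\bT^\bC$ has countable index in the normalizer of $\bT$ in $\Aut(M)$, since $\Aut(M)/\Aut_0(M)$ and $GL_n(\bZ)$ are countable.

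Suppose that uncountably many $\omega_\sigma$ are equivalent. By conjugacy of maximal tori, the equivalences can be chosen to normalize $\bT$. By countability of the index, there are $\sigma\neq\sigma'$ and $\gamma\in\bT^\bC$ with $\gamma^*\omega_\sigma=\omega_{\sigma'}$. Translating, we get $\gamma^*\omega_{\sigma+s}=\omega_{\sigma'+s}$ for all $s$. So $\gamma$ preserves the average of the $\omega_s$, which is a K\"ahler metric. Hence $\gamma$ lies in a compact group, so $\gamma\in\bT$ and $\omega_\sigma=\omega_{\sigma'}$. This is a contradiction. Each equivalence class therefore contains only countably many $\omega_\sigma$.
\end{proof}

\subsection{A soliton on an unstable manifold}

The surface $N$ is close to a local product with round fibre when its base is large, and the obstruction to a CSC metric is then a small multiple of the function $\chi$ of family (b). We cancel this obstruction with the resonant mode.

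\begin{proof}[Proof of Theorem~\ref{theoUNSTABLE}]
{\it The equation on $M_n\times N$.} Consider the product of $Y$ with family (b), which lives on $M_n\times\bcp^1$. The group $SU(1,1)$ acts diagonally on $\bD\times\bcp^1$, and the stabilizer of $0\in\bD$ rotates the fibre over $0$. Circle invariant functions on this fibre therefore extend uniquely to $SU(1,1)$--invariant functions, which descend to $N$.

The standard Hermitian form on the fibre of $\bD\times\bC^2$ over $0$ extends to an invariant Hermitian metric. A multiple of the induced curvature form of $\mO(1)$ is an invariant closed $(1,1)$--form $\omega_F$ which restricts to our round form on the fibre over $0$. Let $\omega_\bD$ be the Poincar\'e form. For small $\epsilon>0$, the form $\omega_\epsilon=\omega_F+\epsilon^{-2}\omega_\bD$ is a K\"ahler form on $N$.

Let $\varphi$ be an invariant function on $M_n\times\bcp^1$, extended as above, and let $\xi\in E_Y\oplus E_{Z_0}$. Evaluate the operator $\mS$ of the product metric on $M_n\times N$ at $(\varphi,\xi)$, and call $\mS_\epsilon(\varphi,\xi)$ its restriction to the fibre over $0$. By invariance, a zero of $\mS_\epsilon$ is a soliton on $M_n\times N$. After dilating the coordinate of $\bD$ by $\epsilon^{-1}$, both $\omega_\epsilon$ and the extension of functions depend smoothly on $\epsilon$ up to $\epsilon=0$. In the limit, the metric is a product with a flat plane and the extended functions are constant along that plane. So $\mS_\epsilon$ is smooth up to $\epsilon=0$, where it is the operator $\mS$ of $M_n\times\bcp^1$.

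We introduce a real unknown $\tau$ and solve
\begin{equation}\label{unstable}
\mS_\epsilon(\varphi,\xi)+\tau\lambda\nu\chi+\lambda j_\rho(\kappa)=0,\qquad\ell_\rho(\varphi)=z,\qquad\varphi\in E^\perp.
\end{equation}
On the product $\Delta\chi=\lambda\nu\chi$. So the linearization at $\epsilon=z=0$ is that of~\eqref{nonlinear}, with $\xi+\tau\chi$ in place of $\xi$. There is thus a unique small solution, smooth in $(\rho,z,\epsilon)$. We need $\kappa=\tau=0$.

When $z=0$, there is a solution with $\xi=0$, $\kappa=0$ and $\varphi$ a function on $\bcp^1$ only, by the implicit function theorem at the round sphere. By uniqueness $\kappa(\rho,0,\epsilon)=0$. So $\kappa/z$ is continuous in $(\rho,z,\epsilon)$.

{\it The derivative of $\tau$.} We show that $\dot\tau=\partial\tau/\partial z$, taken at $z=\epsilon=0$, can be made non-zero on $D$. Let $h$ be the function of Lemma~\ref{lemCOKER}, continued to nearby parameters. Then $h\chi$ lies in the kernel of $\mL_Z^*$, where $Z=Z_0\times\bcp^1$. Pair~\eqref{dot} with $h\chi$. Since this function is constant along $Y$, \eqref{productL} gives
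$$\nu\dot\tau\la h,1\ra\|\chi\|^2=-\la X_Y\Delta_Z\Pi\dot\varphi,\,h\chi\ra.$$
As $\lambda\to0$, the right side converges uniformly on $D$ to a continuous function of the parameter, by Lemma~\ref{lemADIAB}.

At the centre of $D$ the resonant eigenfunction is $\tilde\psi\chi$. Here $\tilde\psi$ differs from the function $\psi_{-\nu}$ on $Z_0$ by a constant, and $\Delta_Z(\tilde\psi\chi)=t(X\psi_{-\nu})\chi$. So the limit at the centre is
$$-\Lambda\bigl(t\la X\psi_{-\nu},h\ra\bigr)\|\chi\|^2,\qquad\text{where }\Lambda(e)=\la X_Ye,1\ra\text{ for }e\in E_Y=\bC.$$
The real linear form $\Lambda$ is not zero, since $\Lambda(\theta_Y)=\|X_Y\|^2$. Its argument is not zero by Lemma~\ref{lemCOKER}. After multiplying the eigenfunction by a suitable complex constant, the limit at the centre is non-zero. Choosing $D$ small and then $\lambda$ small, we get $\dot\tau\neq0$ on $D$.

{\it The degree.} For $\epsilon=0$ and small $z_0>0$, we have $|\kappa/z-\rho|<|\rho|$ on $\partial D\times[-z_0,z_0]$, and $\tau$ has opposite constant signs on $D\times\{z_0\}$ and $D\times\{-z_0\}$. Both properties persist for small $\epsilon>0$. On the boundary of $D\times[-z_0,z_0]$, the map $(\rho,z)\mapsto(\kappa/z,\tau)$ is then homotopic to $(\rho,\pm z)$ through maps without zeros. So it has a zero, and~\eqref{unstable} gives a soliton on $M_n\times N$. Its vector field is tangent to $M_n$.

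{\it The obstructions.} We have $N=P(\mathcal V)$, where $\mathcal V$ is the non-split extension $0\to K_\Sigma^{1/2}\to\mathcal V\to K_\Sigma^{-1/2}\to0$, see~\cite{Gun}. This bundle is unstable and indecomposable. So $\Aut_0(N)=\Aut(\mathcal V)/\bC^*$ is unipotent~\cite{At}, and it is non-trivial because it contains $H^0(\Sigma,K_\Sigma)$.

A K\"ahler metric on $N$ thus has no non-zero Killing field. A soliton on $N$ would then be CSC, contrary to the Matsushima--Lichnerowicz theorem. On $M_n\times N$, the centralizer of our soliton vector field has $\Aut_0(N)$ as a direct factor, so it is not reductive.

The degeneration of $\mathcal V$ to $K_\Sigma^{1/2}\oplus K_\Sigma^{-1/2}$ gives a smooth test configuration of $N$ with negative Futaki invariant. This holds for rational classes by~\cite[Section 5]{RT}, and then for all K\"ahler classes because the Futaki invariant of $P(\mO\oplus K_\Sigma)$ never vanishes. Its product with $M_n$ is equivariant under the maximal torus $\bT$ of $\Aut_0(M_n\times N)$.

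Let $v>0$ and $w$ be weights on the moment polytope of $\bT$, as in~\cite{La1}. The weighted scalar curvature of a product satisfies $Scal_v(g\oplus g_N)=Scal_v(g)+v\,Scal(g_N)$. So the weighted Mabuchi energy of $g\oplus g_N$, as a function of $g_N$, is a positive multiple of the Mabuchi energy of $N$, up to a constant. Its slope along our test configuration is the weighted Futaki invariant, which is therefore negative.
\end{proof}

\end{document}
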